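\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eup}{\mathfrak{p}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Metrics of arbitrary dimension and signature\\ admitting an essential projective vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find local normal forms for metrics of dimension $n\ge3$ with a non-affine projective vector field. The list is complete, in every dimension and signature, for metrics without parallel lightlike vector fields. It is complete without this restriction for $n\le 4$ and for Riemannian and Lorentzian metrics. Apart from one factor carrying only affine data, the normal forms are elementary. This extends Matveev's solution of Lie's problem from surfaces to higher dimensions.
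\end{abstract}

\section{Introduction}
\subsection{Main definitions and results}

Throughout, $g$ is a smooth metric of any signature on a manifold $M$ of dimension $n$. All questions are local, and ``almost every point'' refers to an open dense set. Scalars are identified with multiples of the identity operator, and $gA$ stands for $g(A\,\cdot\,,\cdot)$.

\begin{Def}
A vector field is \emph{projective} if its flow preserves the family of unparameterized geodesics, and \emph{affine} if its flow preserves the Levi-Civita connection. A projective field is \emph{essential} if it is not affine on any open subset. The Lie algebra of projective fields is denoted by $\eup(g)$.
\end{Def}

On a nonflat surface the affine fields are just the homotheties. So for $n=2$ the next problem is that of Lie \cite{Lie}.

\begin{Prob}
Find the local form of the metrics that admit an essential projective vector field.
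\end{Prob}

Matveev \cite[Theorem 1]{Mat} listed the solutions for $n=2$, near almost every point and up to projective equivalence, assuming that $g$ has no local homotheties. We treat all dimensions, under a weaker assumption. The answer is assembled from the following data.

\begin{enumerate}
\item {\bf Constants} $\delta\in\{0,-1,1\}$ and $\nu\in\R$. The value of $\delta$ selects functions $f$ and $X=f'/f$ with $X'=\delta-X^2=\pm f^{-2}$:
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
$\delta$ & $0$ & $-1$ & $1$\\ \hline
$f(\tau)$ & $\tau$ & $\cos\tau$ & $\cosh\tau$ \ or \ $\sinh\tau$\\ \hline
$X(\tau)$ & $1/\tau$ & $-\tan\tau$ & $\tanh\tau$ \ or \ $\coth\tau$\\ \hline
\end{tabular}
\end{center}

\item {\bf Blocks}, numbered $i=1,\dots,r$ with $r\ge1$. The $i$-th block has a size $k_i\ge1$, coordinates $y_i,x_{i,1},\dots,x_{i,k_i-1}$, a pair $f_i,X_i$ from the chosen column, and constants $C_i\ne0$ and $\varepsilon_i\in\{0,1\}$, with $\varepsilon_i=1$ if $k_i=1$. A block is either real or one of a pair of blocks with complex-conjugate coordinates and data. We put $m=\sum k_i$, $\lambda_i=X_i(y_i)$ and
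\begin{equation}\label{Omega}
\Omega_i(\tau)=\frac{\varepsilon_i\,dy_i}{\tau-y_i}+d\Biggl(\sum_{j=1}^{k_i-1}\frac{x_{i,j}}{(\tau-y_i)^j}\Biggr),
\end{equation}
where $\tau$ is a parameter on which $d$ does not act.

\item {\bf An affine factor} $Q$ of dimension $n-m\ge0$. It carries a metric $h$, an $h$-parallel self-adjoint operator $N$, and a vector field $w$ (possibly zero, and automatically affine) such that
\begin{equation}\label{Q}
\Lie_wN=\delta-N^2,\qquad \Lie_wh=h\bigl((m-1)N-\tr N-\nu\bigr).
\end{equation}
\end{enumerate}

Let $p(t)=\prod_i(t-\lambda_i)^{k_i}$ and $\chi(t)=p(t)\det(t-N)$. On the product of the blocks and $Q$ we define the \emph{model metric} and the \emph{model field}
\begin{equation}\label{model}
\begin{aligned}
g&=\sum_{i=1}^rC_i\Res_{\tau=y_i}\Bigl[e^{-\nu\tau}f_i(\tau)^{n-1}\,\chi\bigl(X_i(\tau)\bigr)\,\Omega_i(\tau)^2\Bigr]+h\,p(N),\\
v&=\sum_{i=1}^r\frac{\partial}{\partial y_i}+w .
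\end{aligned}
\end{equation}
They are considered where the $\lambda_i$ are finite and pairwise different, and $x_{i,k_i-1}\neq0$ for all $i$ with $k_i\ge2$.

\begin{Th}\label{T1}
Let $n\ge3$, and let $g$ admit an essential projective vector field $u$. Suppose that at least one of the following holds:
\begin{itemize}
\item[\rm(A)] there is no open subset on which $\grad\dv u$ is parallel and lightlike;
\item[\rm(B)] $g$ or $-g$ is Riemannian or Lorentzian;
\item[\rm(C)] $n\le4$.
\end{itemize}
Then, near almost every point, $g$ has one of two forms.
\begin{enumerate}
\item {\rm\bf(Main case)} $g$ is a model metric, and $v$ is given by \eqref{model}.
\item {\rm\bf(Cone case)} $g=\pm dx^2\pm ds^2+s^2g''$, where $g''$ is a metric in the other $n-2$ variables, and $v=x\bigl(x\frac{\partial}{\partial x}+s\frac{\partial}{\partial s}\bigr)$.
\end{enumerate}
Conversely, in both cases and in any signature, $v$ is an essential projective vector field of $g$.
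\end{Th}

Parallel fields are Killing. Hence the hypothesis of \cite{Mat} implies (A) and also rules out the cone case. Note that Theorem \ref{T1} describes $g$ itself, and not only its projective class.

The field $v$ in Theorem \ref{T1} need not be $u$. The next theorem says exactly which fields can be brought to the form \eqref{model}. For a vector field $v$ put
\begin{equation}\label{Lv}
L_v=-g^{-1}\Lie_vg+\tfrac{2}{n+1}\dv v,\qquad\text{so that}\qquad \Lie_vg=-g\,(L_v+\tr L_v).
\end{equation}

\begin{Def}
An essential projective field $v$ is a \emph{Riccati field} if $\Lie_vL_v+L_v^2=\alpha L_v+\beta$ for some constants $\alpha,\beta$.
\end{Def}

If the degree of mobility of $g$ is two, then every essential projective field is a Riccati field; see \S\ref{general}.

\begin{Th}\label{T2}
Let $n\ge2$ and let the signature be arbitrary. If $v$ is a Riccati field of $g$, then, after multiplying $v$ by a constant, the pair $(g,v)$ has the form \eqref{model} near almost every point. Conversely, every model field is a Riccati field of its model metric.
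\end{Th}

\begin{Rem}
Here are some instances of \eqref{model} with $m=n$; signs are absorbed in the constants. If all $k_i=1$, then
$$g=\sum_iC_i\,e^{-\nu y_i}f_i(y_i)^{n-3}\prod_{j\ne i}(\lambda_i-\lambda_j)\,dy_i^2 .$$
For a single block, write $Y=\nu+X(y)$. Size $2$ gives
$$g=C\,e^{-\nu y}f(y)^{-3}\,x\,dy\,\bigl(2\,dx+(2\varepsilon-xY)\,dy\bigr).$$
Size $3$ gives, with $\Omega_1=dx_1+\varepsilon\,dy$, $\Omega_2=dx_2+x_1dy$ and $\Omega_3=2x_2\,dy$,
$$g=C\,e^{-\nu y}f(y)^{-4}\Bigl(2\Omega_1\Omega_3+\Omega_2^2-2Y\Omega_2\Omega_3+\tfrac12\bigl(Y^2+X(y)^2\bigr)\Omega_3^2\Bigr).$$
The nine systems solved in \cite{Mat} correspond to $m=n=2$. There are three values of $\delta$, combined with two real blocks, a conjugate pair, or one block of size $2$. The unevaluated integrals in cases 3a and 3b of \cite{Mat} disappear in our coordinates.
\end{Rem}

When there is no affine factor, we can also count all projective fields.

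\begin{Th}\label{T3}
Let $g$ be a model metric with $m=n\ge3$, considered on a small neighborhood of a point. It can have constant curvature only if all $k_i$ equal $1$ or all $k_i$ equal $2$. If its curvature is not constant, then its degree of mobility is two and
$$\dim\eup(g)=\begin{cases}4&\text{if all }\varepsilon_i=0,\\
2&\text{if some }\varepsilon_i=1\text{ and }\nu^2=(n+1)^2\delta,\\
1&\text{otherwise.}\end{cases}$$
\end{Th}

Thus, in every dimension, most of these metrics admit precisely one projective vector field up to a factor, and this field is essential.

\begin{Rem}
Two things are not done here.

First, Theorem \ref{T1} leaves out the situation in which $n\ge5$, both indices of inertia are at least $2$, and $\grad\dv u$ is parallel and lightlike. Theorem \ref{T2} holds there too, but we do not claim that a Riccati field exists.

Second, we regard the affine data \eqref{Q} as given, in the same way as homotheties are regarded as given in dimension two. If $N$ is diagonalizable over $\R$, for instance if $g$ is Riemannian, then \eqref{Q} says only that $Q$ is a product of at most two factors, that $N$ equals a root of $t^2=\delta$ on each, and that $w$ acts on each by homotheties with a prescribed constant. The general pairs $(h,N)$ are described in \cite{Bou}.
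\end{Rem}

\subsection{New ideas compared with earlier work}

In dimension two, the list of \cite{Mat} was corrected and made sharp by Manno and Vollmer \cite{MV2}. Surfaces with $\dim\eup\ge2$ were classified in \cite{BMM}, and recently near singular points in \cite{MMS}.

For $n\ge3$, the Riemannian case goes back to Fubini \cite{Fub} and Solodovnikov \cite{Sol}. The Lorentzian case was studied by Aminova, see \cite{Am}. In these two signatures our contribution is a uniform formula and a short proof. Manno and Vollmer \cite{MV3} gave an explicit list for three-dimensional Levi-Civita metrics, for which $L_v$ is diagonalizable. Jordan blocks of sizes $2$ and $3$ were analyzed by Bolsinov, Matveev and Rosemann \cite{BMR}. In other signatures, Aminova and Sabitova \cite{AS} state conditions for the existence of a projective field. Aminova and Khakimov solve the equations in dimension five, one Jordan type at a time (see e.g.\ \cite{AK21}), and in \cite{AK17} they name the general problem as open. It is remarked in \cite[\S1.2]{KM}, without formulas, that the equations for degree of mobility two had been solved when the minimal and characteristic polynomials coincide. We know of no published solution for Jordan blocks of arbitrary size.

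Several of our tools are borrowed. The Riccati equation for $L_v$ comes from \cite{Fub,Sol}, and the splitting of $v$ along the blocks from \cite{BM11,BMR}. We use the description of projectively equivalent metrics by Bolsinov and Matveev \cite{BM15}, the theorem of Kiosak and Matveev \cite{KM} on degree of mobility at least three, and the cone construction as presented in \cite{FM}.

Two ideas are added. The first is to record a Jordan block as one closed $1$-form that depends rationally on a spectral parameter. The equations for $v$ then become a single linear equation for this form, whatever the size of the block. Its solution is invariant under $v$, and evaluating it on $v$ produces the coordinates in \eqref{Omega}, so no differential equation is left to integrate. The second concerns large degree of mobility. There the given field may fail to be a Riccati field, and we construct another one that is.

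\section{Schema of the proofs of Theorems \ref{T1} and \ref{T2}}

In \S\ref{general} we collect the known results we need. In \S\ref{forms} and \S\ref{reduce} we reduce the equations for a Riccati field to one linear equation per block. Section \ref{calc} solves this equation and proves Theorem \ref{T2}. Section \ref{pr1} deduces Theorem \ref{T1}.

\subsection{General theory}\label{general}

For vectors $a,b$, let $a\otimes b$ be the operator $z\mapsto g(b,z)a$, and let $a\odot b=a\otimes b+b\otimes a$. Let $\A(g)$ be the space of self-adjoint operator fields $L$ satisfying Sinjukov's equation
\begin{equation}\label{sin}
\nabla_zL=z\odot\Lambda\quad\text{for all }z,\qquad \Lambda=\Lambda_L=\tfrac12\grad\tr L .
\end{equation}
Its invertible elements correspond to the metrics projectively equivalent to $g$, and its dimension is the \emph{degree of mobility}. We use two standard facts, see \cite[\S1.2]{KM} and \cite{EM}.

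\begin{itemize}
\item A field $v$ is projective if and only if $L_v\in\A(g)$. In this case $\Lambda=\Lambda_{L_v}=-\frac1{n+1}\grad\dv v$ and
\begin{equation}\label{Lnabla}
(\Lie_v\nabla)(z,z')=-g(\Lambda,z)z'-g(\Lambda,z')z .
\end{equation}
So $v$ is affine exactly when $\Lambda=0$.

\item Let $\sigma=|\det g|^{1/(n+1)}g^{-1}$. The map $L\mapsto L\sigma$ identifies $\A(g)$ with the solution space of a projectively invariant linear system. Since $\Lie_v\sigma=L_v\sigma$, it follows that
\begin{equation}\label{action}
\Lie_vL+LL_v\in\A(g)\qquad\text{for all }L\in\A(g),\ v\in\eup(g).
\end{equation}
\end{itemize}

If $v$ is essential, then $1$ and $L_v$ are linearly independent. By \eqref{action}, either $v$ is a Riccati field or $\dim\A(g)\ge3$. A constant may be added to $L_v$ without changing the shape of the Riccati equation. Hence $v$ is a Riccati field if and only if
\begin{equation}\label{ric}
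\Lie_vg=-g\,(L+\tr L+\nu),\qquad \Lie_vL=-L^2+\alpha L+\beta
\end{equation}
for some constants $\nu,\alpha,\beta$ and some $L\in\A(g)$ with $\Lambda_L\neq0$ at almost every point.

\begin{ThA}[{\cite[\S\S1.2, 1.3]{BM15}}]
Let $L\in\A(g)$. Near almost every point, $M$ is a product of blocks $M_1,\dots,M_r$ $(r\ge0)$ and a factor $Q$, and $L$ is a direct sum of operator fields on the factors, with disjoint spectra.
\begin{itemize}
\item On $Q$ we have $L=N$, where $N$ is parallel and self-adjoint for a metric $h$ on $Q$.
\item On $M_i$ there are coordinates $\xi_1,\dots,\xi_k$, $k=k_i$, and a function $\lambda=\lambda_i$ of $\xi_k$ with $d\lambda\ne0$, such that the forms
\begin{equation}\label{coframe}
\omega_j=d\xi_j+(j-1)\,\xi_{j-1}\,d\lambda,\qquad j=1,\dots,k,
\end{equation}
are a coframe and $\omega_j\circ L=\lambda\omega_j+\omega_{j+1}$, where $\omega_{k+1}=0$. Non-real $\lambda_i$ come in conjugate pairs. The two blocks of a pair share one complex manifold, on which the data of the first are holomorphic and those of the second are their conjugates.
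\item With $p(t)=\prod(t-\lambda_i)^{k_i}$, $\chi(t)=\det(t-L)$ and $\chi_i=\chi/(t-\lambda_i)^{k_i}$,
$$g=\sum_ig_i+h\,p(N),\qquad g_i=C_i\Bigl(\sum_j\omega_j\,\omega_{k+1-j}\Bigr)\chi_i(L),$$
where the $C_i$ are nonzero constants.
\end{itemize}
Conversely, these formulas always define a metric $g$ and an element $L\in\A(g)$.
\end{ThA}

In \cite{BM15} the operator $L$ is invertible, which can be arranged by adding a constant. We have glued the factors with constant eigenvalues into one factor $Q$. The constants $C_i$ are suppressed in \cite{BM15}; up to sign they can be absorbed by rescaling the $\xi_j$.

\begin{ThB}[\cite{KM}; see also {\cite[\S2.2]{FM}}]
Let $M$ be connected, $n\ge3$ and $\dim\A(g)\ge3$. Then there is a constant $B$ such that every $L\in\A(g)$ satisfies, for some function $\mu$,
\begin{equation}\label{ext}
\nabla\Lambda=\mu+BL,\qquad\grad\mu=2B\Lambda .
\end{equation}
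\end{ThB}

An operator is \emph{cyclic} if its minimal and characteristic polynomials coincide. The following observation is known, cf.\ \cite{BKM}.

\begin{Lemma}\label{cyclic}
If a cyclic $L\in\A(g)$ satisfies \eqref{ext}, then $g$ has constant curvature $-B$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{sin} gives $[R(z,z'),L]=B(z'\odot Lz-z\odot Lz')$. So the skew-adjoint operator $R(z,z')+B(z\otimes z'-z'\otimes z)$ commutes with $L$. It is therefore a polynomial in $L$, hence self-adjoint, hence zero.
\end{proof}

\subsection{A Jordan block is a closed $1$-form depending on a parameter}\label{forms}

Fix a block and drop its index. We consider tensor fields that depend meromorphically on a complex parameter $t$, ranging over a small disc around the values of $\lambda$, with no pole other than $t=\lambda$. The operators $d$ and $\Lie_u$ act at fixed $t$. We write $F\equiv F'$ if $F-F'$ is holomorphic in $t$. This relation is respected by $d$, $\Lie_u$, $\partial_t$ and multiplication by holomorphic functions.

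\begin{Def}
Let $d\lambda\ne0$. A \emph{block form} is an expression $\omega=\sum_{j=1}^k\omega_j(t-\lambda)^{-j}$ such that $\omega_1,\dots,\omega_k$ is a coframe of the block (holomorphic if the block is complex) and $d\omega\equiv0$.
\end{Def}

Written out, the condition $d\omega\equiv0$ is
\begin{equation}\label{closed}
d\omega_j=(j-1)\,\omega_{j-1}\wedge d\lambda\quad(j=1,\dots,k),\qquad \omega_k\wedge d\lambda=0 .
\end{equation}

\begin{Lemma}\label{block}
{\rm(a)} Locally, the coefficients of block forms are exactly the coframes \eqref{coframe}.

{\rm(b)} In Theorem A, the operator $L$ is determined on the block by $\omega\circ L\equiv t\omega$, and for every holomorphic $\phi$
\begin{equation}\label{res}
g_i\,\phi(L)=C_i\Res_{t=\lambda}\ \phi(t)\chi(t)\,\omega^2 .
\end{equation}
The residue does not change if a holomorphic term is added to $\omega$.

{\rm(c)} Let $t=X(\tau)$ be a holomorphic change of parameter, let $\lambda=X(y)$, and let $\rho(\tau)$ be holomorphic and nonzero, with $X$ and $\rho$ real if the block is real. Then the principal part $\Omega$ of $\rho(\tau)^{-1}\omega(X(\tau))$ at $\tau=y$ is a block form with respect to $\tau,y$. Every such block form arises in this way.
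\end{Lemma}

\begin{proof}
(a) The forms \eqref{coframe} satisfy \eqref{closed}. Conversely, assume \eqref{closed}. Then $\omega_1$ is closed. Once $\xi_1,\dots,\xi_{j-1}$ have been found, the form $\omega_j-(j-1)\xi_{j-1}d\lambda$ is closed, and this defines $\xi_j$. If $k\geq2$, choose $\xi_{k-1}$ to vanish at the point under consideration. Then $d\xi_k\ne0$ and $d\xi_k\wedge d\lambda=0$, so $\lambda$ is a function of $\xi_k$. The $\omega_j$ now lie in the span of the $d\xi_j$, so the $\xi_j$ are coordinates.

(b) The first claim restates $\omega_j\circ L=\lambda\omega_j+\omega_{j+1}$, and it implies $\omega\circ\phi(L)\equiv\phi(t)\omega$. The rest follows because $\sum\omega_j\omega_{k+1-j}=\Res\,(t-\lambda)^k\omega^2$ and $(t-\lambda)^k\omega$ is holomorphic.

(c) The operation commutes with $d$, respects $\equiv$, and transforms the coefficients by an invertible triangular matrix. Its inverse is an operation of the same kind.
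\end{proof}

\subsection{How to reduce the problem to one linear equation per block}\label{reduce}

We allow a general quadratic polynomial here, since this is needed for Theorem \ref{T3}.

\begin{Lemma}\label{key}
Let $(g,L)$ be as in Theorem A, with block forms $\omega^{(i)}$ and $m=\sum k_i$. For real constants $a,b,c,\nu$ put
$$q(t)=-at^2+bt+c,\qquad \ell(t)=\tfrac12\bigl((n+1)(at-b)-\nu\bigr).$$
A vector field $u$ satisfies
\begin{equation}\label{sys}
\Lie_uL=q(L),\qquad\Lie_ug=-g\,(aL+a\tr L+\nu)
\end{equation}
if and only if $u=u_1+\dots+u_r+w$, where $u_i$ is a field on $M_i$ (holomorphic on a complex block), $w$ is a field on $Q$, and
\begin{gather}
\Lie_{u_i}\omega^{(i)}+q(t)\,\partial_t\omega^{(i)}\equiv\ell(t)\,\omega^{(i)},\label{lin}\\
\Lie_wN=q(N),\qquad\Lie_wh=h\bigl((m-1)aN-a\tr N-mb-\nu\bigr).\label{linQ}
\end{gather}
Moreover, $u(\lambda)=q(\lambda)$ for every eigenvalue $\lambda$ of $L$.
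\end{Lemma}

\begin{proof}
Suppose $\Lie_uL=q(L)$. Since $q(L)$ commutes with $L$, we have $\Lie_u\phi(L)=\phi'(L)q(L)$ for every $\phi$ holomorphic near the spectrum. For locally constant $\phi$ this shows that $u$ preserves the complexified generalized eigenspaces of $L$. So $u$ splits as stated. Taking $\phi(t)=t$ near one eigenvalue $\lambda$ and $\phi=0$ near the others, and passing to traces, we get $u(\lambda)=q(\lambda)$.

Suppose instead that $u$ splits and satisfies \eqref{lin} and \eqref{linQ}. The coefficient of $(t-\lambda_i)^{-k_i-1}$ in \eqref{lin} gives $u(\lambda_i)=q(\lambda_i)$, and the argument above applies to the eigenvalues of $N$. Thus in both directions we may assume that $u$ splits and that $u(\lambda)=q(\lambda)$ for all eigenvalues.

Put $\D=\Lie_u+q(t)\partial_t$. For each eigenvalue, $\D(t-\lambda)=(b-at-a\lambda)(t-\lambda)$. Therefore
$$\D\chi=\bigl(n(b-at)-a\tr L\bigr)\chi,\qquad \D p=\Bigl(m(b-at)-a\sum k_i\lambda_i\Bigr)p .$$
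Also, for $\omega=\omega^{(i)}$, the pole of $\D\omega$ has order at most $k=k_i$. Applying $\D$ to $\omega\circ L\equiv t\omega$ gives
$$(\D\omega)\circ L-t\,\D\omega\equiv\omega\circ\bigl(q(L)-\Lie_uL\bigr).$$
The map $z\mapsto\omega(z)$ identifies the tangent space of the block with the space of principal parts of order at most $k$, and turns $L$ into multiplication by $t$. This multiplication is cyclic, so the operators commuting with it are the multiplications by polynomials. Hence $\Lie_uL=q(L)$ holds on the block if and only if $\D\omega\equiv\hat\ell\,\omega$ for some polynomial $\hat\ell(t)$ whose coefficients are functions.

Assume this. Since $\Res\partial_t(qF)=0$, we have $\Lie_u\Res F=\Res(\D F+q'F)$. So \eqref{res} gives
$$\Lie_ug_i=C_i\Res_{t=\lambda_i}\bigl(n(b-at)-a\tr L+b-2at+2\hat\ell\,\bigr)\chi\,\omega^2 .$$
By \eqref{res} again, this equals $-g_i(aL+a\tr L+\nu)$ if and only if $\hat\ell-\ell$ is divisible by $(t-\lambda_i)^k$. That is equation \eqref{lin}.

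On $Q$, the first equation of \eqref{sys} reads $\Lie_wN=q(N)$, and it implies $\Lie_u\,p(N)=(\D p)(N)$. The formula for $\D p$ then turns the second equation of \eqref{sys} into the second equation of \eqref{linQ}.
\end{proof}

\section{Calculations related to the proof of Theorem \ref{T2}}\label{calc}

\subsection{Passing to the time of the flow}\label{time}

Let $v$ satisfy \eqref{ric}. Replace $L$ by $L-\alpha/2$, then multiply $v$ and $L$ by the same constant, adjusting $\nu$ each time. This gives $\Lie_vL=\delta-L^2$ with $\delta\in\{0,-1,1\}$. So \eqref{sys} holds with
$$q=q_0:=\delta-t^2,\qquad\ell=\ell_0:=\tfrac12\bigl((n+1)t-\nu\bigr).$$
Apply Theorem A. We have $r\ge1$ because $\tr L$ is not constant. By Lemma \ref{key}, $v$ splits, and \eqref{linQ} becomes \eqref{Q}. It remains to treat one block at a time.

Since $d\lambda\ne0$, we may assume $q_0(\lambda)\ne0$. Then $\lambda=X(y)$ for a function $y$ and one of the functions $X$ in the table. For a real block with $\delta=1$ we take $\tanh$ if $|\lambda|<1$ and $\coth$ if $|\lambda|>1$. From $v(\lambda)=q_0(\lambda)$ we get $v(y)=1$.

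Choose $\rho$ with $\rho^2=\pm e^{-\nu\tau}f(\tau)^{n+1}$, real if the block is real. Then $\rho'/\rho=\ell_0(X)$ and $\rho^2X'=\pm e^{-\nu\tau}f^{n-1}$. Let $\Omega=\sum\Omega_j(\tau-y)^{-j}$ be the block form given by Lemma \ref{block}(c). Substituting $t=X(\tau)$ in \eqref{res} and absorbing the sign in $C_i$, we obtain
\begin{equation}\label{gi}
g_i=C_i\Res_{\tau=y}\ e^{-\nu\tau}f(\tau)^{n-1}\chi(X(\tau))\,\Omega^2 .
\end{equation}
For arbitrary $q$ and $\ell$, equation \eqref{lin} takes the form
\begin{equation}\label{lintau}
\Lie_u\Omega+\tilde q\,\partial_\tau\Omega\equiv\tilde\ell\,\Omega,\qquad
\tilde q=\frac{q(X)}{q_0(X)},\quad\tilde\ell=\ell(X)-\tilde q\,\ell_0(X).
\end{equation}
For $u=v$ we have $\tilde q=1$ and $\tilde\ell=0$. Since $\Lie_v+\partial_\tau$ annihilates $\tau-y$, equation \eqref{lintau} says simply that
\begin{equation}\label{inv}
\Lie_v\Omega_j=0,\qquad j=1,\dots,k .
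\end{equation}

\subsection{The coordinates are the values of the $\Omega_j$ on $v$}

Put $\psi_j=\Omega_j(v)$. By Cartan's formula and \eqref{closed}, equation \eqref{inv} reads
\begin{equation}\label{cartan}
d\psi_j=(j-1)\bigl(\Omega_{j-1}-\psi_{j-1}\,dy\bigr),\qquad j=1,\dots,k .
\end{equation}
In particular $\psi_1$ is a constant. If it is nonzero, we divide $\Omega$ by it and change $C_i$ accordingly. So $\psi_1=\varepsilon\in\{0,1\}$.

Define $x_j=\psi_{j+1}/j$ for $j=1,\dots,k-1$. Then \eqref{cartan} gives $\Omega_j=dx_j+\psi_j\,dy$ for $j<k$, and $\Omega_k\wedge dy=0$ gives $\Omega_k=\psi_k\,dy$. Here $\psi_1=\varepsilon$ and $\psi_j=(j-1)x_{j-1}$ for $j\ge2$. These are precisely the coefficients of \eqref{Omega}.

Because the $\Omega_j$ form a coframe, $y,x_1,\dots,x_{k-1}$ are coordinates and $\psi_k\ne0$. The latter means that $\varepsilon=1$ if $k=1$, and that $x_{k-1}\ne0$ if $k\ge2$. Finally $v(x_j)=\Omega_j(v)-\psi_j=0$, so $v=\partial/\partial y$ on the block. Together with \eqref{gi}, this proves the first half of Theorem \ref{T2}.

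\subsection{Every model field is a Riccati field}\label{converse}

Start from the data of \eqref{model}. Each $\Omega_i$ is closed, and its coefficients form a coframe, so it is a block form. Lemma \ref{block}(c), with $\rho$ as in \S\ref{time}, turns it into a block form $\omega^{(i)}$ in the parameter $t$.

By \eqref{Q}, the eigenvalues of $N$ are roots of $q_0$, whereas $q_0(\lambda_i)=X_i'(y_i)\ne0$. So the spectra of the factors are disjoint. By Lemma \ref{block}, \eqref{gi} and Theorem A, $g$ is a metric, and $\A(g)$ contains the operator $L$ defined by $\omega^{(i)}\circ L\equiv t\omega^{(i)}$ and $L|_{TQ}=N$.

The coefficients of $\Omega_i$ are invariant under $\partial/\partial y_i$, which is \eqref{inv}. Lemma \ref{key} now gives \eqref{ric}. Since $d\tr L=\sum k_i\,d\lambda_i\ne0$, the field $v$ is a Riccati field. Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T1}}\label{pr1}

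\subsection{It is sufficient to treat metrics with $\dim\A\ge3$}

Call a field $E$ \emph{concurrent} if $\nabla E=1$. In the cone case, $E=x\partial_x+s\partial_s$ is concurrent and $\grad x$ is parallel. For $v=xE$ we get $L_v=-E\odot\grad x$, which satisfies \eqref{sin} with $\Lambda=-\grad x\neq0$. Together with Theorem \ref{T2}, this proves the converse statement.

For the direct statement, it suffices to show that every ball $U$ contains an open subset on which $g$ has a Riccati field or is as in the cone case. Put $L=L_u$ and shrink $U$ so that $\Lambda\ne0$. If $u$ is a Riccati field on $U$, we are done. Otherwise $\dim\A(g|_U)\ge3$, and Theorem B applies. We shall use the formula $\Lie_vK=\nabla_vK+[K,\nabla v]$ for operator fields $K$.

\subsection{If $B\ne0$, there is a Riccati field}

Multiplying $g$ by a constant, we may assume $B=-1$. Consider the bundle $\R\be\oplus TU$, where $\be$ is a unit section orthogonal to $TU$, with the connection
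$$\hat\nabla_z\be=z,\qquad\hat\nabla_zz'=\nabla_zz'-g(z,z')\be .$$
A self-adjoint operator on this bundle has the form
$$\hat L\be=\mu\be-\Lambda,\qquad\hat Lz=Lz-g(\Lambda,z)\be .$$
It is parallel if and only if $(L,\Lambda,\mu)$ satisfies \eqref{sin} and \eqref{ext}. This is the cone construction of \cite[\S2.7]{FM}. By \eqref{ext}, if $\Lambda$ vanishes on an open set then $\hat L$ is scalar.

Our $\hat L$ is not scalar. We claim that some real polynomial $\hat K$ in $\hat L$ is not scalar and has a constant scalar square. If the minimal polynomial of $\hat L$ has two different irreducible factors, take $2\pi-1$ for a spectral projector $\pi$. If it is $\phi^j$ with $\phi$ irreducible and $j\ge2$, take $\phi(\hat L)^{j-1}$. If it is irreducible, it is quadratic, and we complete the square.

The operator $\hat K$ is parallel and self-adjoint. Let $(K,\Lambda_K,\mu_K)$ be its components and let $\hat K^2=\beta$. Then $\Lambda_K\ne0$ at almost every point, and $K^2+\Lambda_K\otimes\Lambda_K=\beta$. For $v=\frac12\Lambda_K$ we have $\nabla v=\frac12(\mu_K-K)$, so
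$$\Lie_vg=-g\,(K+\tr K-\tr\hat K),\qquad\Lie_vK=\nabla_vK=\Lambda_K\otimes\Lambda_K=\beta-K^2 .$$
Since $\tr\hat K$ is constant, this is \eqref{ric}.

\subsection{If $B=0$, the field $\Lambda$ is parallel}\label{B0}

Now $\nabla\Lambda=\mu$ with $\mu$ constant. Put $\phi=\frac12\tr L$ and $A=\Lie_uL+L^2\in\A(g)$. Then $\frac12\tr A=u(\phi)+\frac12\tr L^2$.

Applying $\Lie_u$ to $\nabla d\phi=\mu g$ and using \eqref{Lnabla}, we get
$$\nabla\grad u(\phi)=-\mu(L+\tr L)-2\Lambda\otimes\Lambda .$$
By \eqref{sin}, $\grad\frac12\tr L^2=2L\Lambda$ and
\begin{equation}\label{LLambda}
\nabla(L\Lambda)=g(\Lambda,\Lambda)+\Lambda\otimes\Lambda+\mu L .
\end{equation}
Adding the two contributions,
\begin{equation}\label{hess}
\nabla\Lambda_A=\mu L-\mu\tr L+2g(\Lambda,\Lambda).
\end{equation}
By Theorem B, the left-hand side is scalar. If $\mu\ne0$, then $L$ is scalar at every point. But then \eqref{sin} forces $\Lambda=0$, because $z\odot\Lambda$ has rank at most $2<n$. Hence $\mu=0$, and $\Lambda$ is parallel.

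If $z=\grad\zeta$ is a parallel field, then \eqref{sin} gives
\begin{equation}\label{conc}
\nabla(Lz-\zeta\Lambda)=g(\Lambda,z).
\end{equation}
So a concurrent field exists whenever some parallel field is not orthogonal to $\Lambda$.

\medskip\noindent
{\bf Suppose $\Lambda$ is not lightlike.} Then locally $g=\pm dx^2+g'$, and \eqref{conc} with $z=\Lambda$ provides a concurrent field. Its projection $E'$ to the second factor is concurrent for $g'$. The function $g'(E',E')$ has Hessian $2g'$, so it is nonzero at almost every point. There $g'=\pm ds^2+s^2g''$ with $s^2=|g'(E',E')|$, see \cite[\S2.4]{FM}. This is the cone case.

Since $\Lambda=-\frac{1}{n+1}\grad\dv u$, Theorem \ref{T1} is now proved under assumption (A), and for definite metrics.

\medskip\noindent
{\bf Suppose $\Lambda$ is lightlike and a concurrent field $E$ exists} on some open subset of $U$. Put $\zeta=g(E,\Lambda)$, $K=E\odot\Lambda$ and $v=-\zeta E$. Then $K\in\A(g)$, $\Lambda_K=\Lambda$, $\tr K=2\zeta$ and $\nabla v=-\zeta-E\otimes\Lambda$. Hence
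$$\Lie_vg=-g\,(K+\tr K),\qquad\Lie_vK=-\zeta K-g(E,E)\,\Lambda\otimes\Lambda=-K^2,$$
and $v$ is a Riccati field.

\medskip
It remains to consider, under (B) or (C), the following situation:
\begin{itemize}
\item[$(*)$] $\Lambda\ne0$ is parallel and lightlike, and no open subset of $U$ carries a concurrent field. By \eqref{conc}, every local parallel field is then orthogonal to $\Lambda$.
\end{itemize}

\subsection{In Lorentzian signature, $(*)$ implies that there is a Riccati field}

Changing the sign of $g$ if necessary, assume that it has index one. Consider the product decompositions $g=g_1+g_2$ on open subsets $M_1\times M_2$ of $U$, with $M_1,M_2$ balls and $g_2$ positive definite; $M_2$ may be a point. Choose one with $\dim M_1$ minimal. By the local de Rham--Wu theorem \cite{Wu}, $TM_1$ has no proper nonzero parallel nondegenerate subbundle.

The component $\Lambda_2$ of $\Lambda$ along $M_2$ is parallel. So $0=g(\Lambda_2,\Lambda)=g(\Lambda_2,\Lambda_2)$, and $\Lambda$ is tangent to $M_1$. A parallel field on $M_1$ is orthogonal to $\Lambda$ and cannot be spacelike, so it is a constant multiple of $\Lambda$. Moreover $\dim M_1\ge3$, because a surface with a nonzero parallel field is flat.

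\medskip\noindent
{\bf Step 1: a Riccati field on $M_1$.} Restrict to one leaf $M_1\times\{\mathrm{pt}\}$, and let $u_1$ and $L_1$ be the $M_1$-components of $u$ and $L$. Then $L_1\in\A(g_1)$ with $\Lambda_{L_1}=\Lambda$, and
$$\Lie_{u_1}g_1=-g_1(L_1+\tr L_1+\nu),$$
where $\nu=\tr L-\tr L_1$ is constant on the leaf. So $u_1$ is projective, and $A_1=\Lie_{u_1}L_1+L_1^2$ lies in $\A(g_1)$.

The derivation of \eqref{hess}, with $\mu=0$ and $\Lambda$ lightlike, shows that $\Lambda_{A_1}$ is parallel. Hence $\Lambda_{A_1}=\alpha\Lambda$ for a constant $\alpha$, and $W=A_1-\alpha L_1$ is a parallel self-adjoint operator.

The field $W\Lambda$ is parallel, so $W\Lambda=\beta\Lambda$. The generalized eigenspace of $W$ for $\beta$ is parallel and nondegenerate, so $W-\beta$ is nilpotent. It therefore induces zero on the Euclidean bundle $\Lambda^\perp/\Lambda$. Thus the form $g_1(W-\beta)$ vanishes on $\Lambda^\perp$, and $W-\beta=z\odot\Lambda$ for a unique field $z$. This field is parallel, so $z=\gamma\Lambda$.

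Now $\Lambda$ is Killing and $\Lie_\Lambda L_1=\Lambda\odot\Lambda$. Hence $v_1=u_1-\gamma\Lambda$ satisfies
$$\Lie_{v_1}g_1=-g_1(L_1+\tr L_1+\nu),\qquad\Lie_{v_1}L_1=q(L_1),\qquad q(t)=-t^2+\alpha t+\beta .$$
If $M_2$ is a point, we are done.

\medskip\noindent
{\bf Step 2: extension to $M_1\times M_2$.} Let $P$ be the projector onto $TM_2$. Take a leaf $\{\mathrm{pt}\}\times M_2$ and a fixed vector $z\in T_{\mathrm{pt}}M_1$ with $g(z,\Lambda)=1$. By \eqref{sin}, $E=PLz$ is a concurrent field of $g_2$.

By \eqref{LLambda}, the field $L_1\Lambda-\frac12(\tr L_1)\Lambda$ is parallel. So $L_1\Lambda=y\Lambda$ with $\grad y=\Lambda$. By \eqref{sin}, $L_1$ induces a parallel self-adjoint operator on the nonzero Euclidean bundle $\Lambda^\perp/\Lambda$. Hence $L_1$ has a constant real eigenvalue $c$. The last statement of Lemma \ref{key} gives $q(c)=0$ and $v_1(y)=q(y)$. Put
$$\eta=-\tfrac12(c+\tr L_1+\nu),\qquad v=v_1+\eta E,\qquad K=L_1+cP+E\odot\Lambda ,$$
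where $L_1$, and below $q(L_1)$, are extended by zero to $TM_2$.

Then $K\in\A(g)$ with $\Lambda_K=\Lambda$. Since $\grad\eta=-\Lambda$, we get $\Lie_vg=-g(K+\tr L_1+\nu)$, and $\tr K-\tr L_1$ is constant. From $\Lie_{v_1}dy=q'(y)\,dy$ and $\Lambda=g_1^{-1}dy$ we obtain $[v_1,\Lambda]=(y-c-2\eta+q'(y))\Lambda$. Using also $\nabla(\eta E)=\eta P-E\otimes\Lambda$, we find
\begin{align*}
\Lie_{v_1}K&=q(L_1)+q'(y)\,E\otimes\Lambda+\bigl(y-c-2\eta+q'(y)\bigr)\Lambda\otimes E,\\
\Lie_{\eta E}K&=2\eta\,\Lambda\otimes E+(y-c)\,E\otimes\Lambda-g(E,E)\,\Lambda\otimes\Lambda .
\end{align*}
The sum is
$$q(L_1)+(\alpha-y-c)\,E\odot\Lambda-g(E,E)\,\Lambda\otimes\Lambda ,$$
which equals $q(K)$ because $q(c)=0$. So $v$ is a Riccati field. This proves the theorem under (B), and in particular for $n=3$.

\subsection{In dimension four, $(*)$ is impossible}

Flat metrics have concurrent fields. So, by Lemma \ref{cyclic} with $B=0$, the operator $L$ is not cyclic at any point of $U$. In the decomposition of Theorem A, the operator $N$ is then not cyclic, and $\dim Q\ge2$.

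The nonzero lightlike field $\Lambda=\frac12\sum k_i\grad\lambda_i$ is tangent to the blocks, so $m\ge2$. Hence $m=\dim Q=2$, the operator $N$ is a constant $c$, and $\Lambda^\perp=\R\Lambda\oplus TQ$.

By \eqref{LLambda}, the field $L\Lambda-\frac12(\tr L)\Lambda$ is parallel, so $g(L\Lambda,\Lambda)=0$ by $(*)$. Thus the form $g(L-c)$ vanishes on $\Lambda^\perp$, and $L-c=E\odot\Lambda$ for some field $E$. Equation \eqref{sin} now gives $\nabla E=1$, which contradicts $(*)$. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T3}}

Let $L\in\A(g)$ be the operator constructed in \S\ref{converse}. It is cyclic, since $m=n$.

\subsection{Constant curvature forces all $k_i=1$ or all $k_i=2$}

If the curvature is constant, then $\dim\A(g)=\frac12(n+1)(n+2)$, and \eqref{ext} holds. Put $G=(t-L)^{-1}$ and $\Psi=g(G\Lambda,\Lambda)+\mu+Bt$. From \eqref{sin} and \eqref{ext} we compute
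\begin{gather*}
\grad\log\chi=-2G\Lambda,\qquad\grad\Psi=2\Psi\,G\Lambda,\\
\nabla(G\Lambda)=\Psi G-B+G\Lambda\otimes G\Lambda .
\end{gather*}
The first two formulas show that the polynomial $\chi\Psi$ in $t$ has constant coefficients. The first also gives
$$G\Lambda=\frac12\sum_i\frac{k_i\grad\lambda_i}{t-\lambda_i},\qquad
g(G\Lambda,\Lambda)=\frac14\sum_i\frac{k_i^2\,g(\grad\lambda_i,\grad\lambda_i)}{t-\lambda_i}.$$
By Theorem A, $\grad\lambda_i$ is lightlike exactly when $k_i\ge2$.

Suppose some $k_i\ge2$. Then $\Psi$ has no pole at $\lambda_i$, so the nonconstant function $\lambda_i$ is a root of $\chi\Psi$. Hence $\Psi=0$ and $B=0$, and $\nabla(G\Lambda)=G\Lambda\otimes G\Lambda$. Comparing the double poles at $t=\lambda_j$ gives $k_j/2=k_j^2/4$. So $k_j=2$ for every $j$.

\subsection{Counting the projective vector fields}

Suppose now that the curvature is not constant. By Theorem B and Lemma \ref{cyclic}, $\A(g)$ is spanned by $1$ and $L$. By \eqref{action}, a field $u$ is then projective if and only if it satisfies \eqref{sys} for some constants $(a,b,c,\nu')$. (We write $\nu'$ because $\nu$ is the parameter of the model.) These constants depend linearly on $u$. By Lemma \ref{key}, we have to find the constants for which \eqref{lintau} is solvable on every block.

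Fix a block and put
$$\Pi=\sum_{j<k}\frac{x_j}{(\tau-y)^j},\qquad
Z=\Omega(u)+\tilde q\Bigl(\partial_\tau\Pi-\frac{\varepsilon}{\tau-y}\Bigr)-\tilde\ell\,\Pi .$$
Since $\Omega=d\bigl(\Pi-\varepsilon\log(\tau-y)\bigr)$, equation \eqref{lintau} is equivalent to
$$dZ\equiv\frac{\varepsilon\,\tilde\ell(y)\,dy}{\tau-y}.$$
If $Z$ had a pole of order $j\ge1$, then $dZ$ would have one of order $j+1\geq 2$. So the equation is equivalent to the two conditions $Z\equiv0$ and $\varepsilon\tilde\ell=0$. All terms of $Z$ have poles of order at most $k$, and the $\Omega_j$ form a coframe. Hence $Z\equiv0$ has exactly one solution $u$ on the block.

Consequently $\eup(g)$ is isomorphic to the space of those $(a,b,c,\nu')$ for which $\tilde\ell=0$ on every block with $\varepsilon_i=1$. If all $\varepsilon_i=0$, there is no condition, and $\dim\eup(g)=4$. Otherwise the condition is the polynomial identity
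$$q\,\ell_0=q_0\,\ell .$$
The pairs $(q,\ell)$ coming from $(a,b,c,\nu')$ are those with $\deg q\le2$, $\deg\ell\le1$ and leading coefficients $-a$ and $\frac{n+1}2a$. This relation between the leading coefficients already follows from the identity.

If $\ell_0$ does not divide $q_0$, the solutions are the multiples of $(q_0,\ell_0)$, and $\eup(g)=\R v$. If $\ell_0$ divides $q_0$, that is, if $\nu^2=(n+1)^2\delta$, then $\ell$ is arbitrary and determines $q$, so $\dim\eup(g)=2$. Theorem \ref{T3} is proved. \qed

\end{document}
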